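\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rank}}

\title{\textbf{The inversion number of a path-reversed tournament: A short proof using the adjacency matrix}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To invert a set of vertices in a tournament is to reverse every arc inside it. The inversion number
$\inv(D)$ is the least number of inversions that make the tournament $D$ transitive. Let $Q_n$ be the
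result of reversing the Hamiltonian path of a transitive tournament on $n$ vertices. Mao recently
showed that $\inv(Q_n)=\lfloor(n-1)/2\rfloor$, as conjectured by Belkhechine, Bouaziz, Boudabbous, and
Pouzet. We give a short proof by allowing adjacency matrices over $\FF_2$ to have an arbitrary
diagonal. A transitive tournament has rank at most $\lfloor n/2\rfloor$ for a suitable diagonal,
$Q_n$ has rank at least $n-1$ for every diagonal, and an inversion adds a matrix of rank at most
one.\\[0.2cm]
\textbf{2020 Mathematics Subject Classification.} 05C20; 05C50.\\[0.2cm]
\textbf{Keywords.} Tournament; Inversion number; Adjacency matrix; Minimum rank.
\end{abstract}

\section{Introduction}

In a \emph{tournament}, any two distinct vertices $u,v$ are joined by exactly one of the arcs $u\to v$
and $v\to u$. The tournament is \emph{transitive}, with \emph{order} $(s_1,\ldots,s_n)$, if this is a
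list of its vertices such that $s_i\to s_j$ whenever $i<j$. We write $[n]=\{1,\ldots,n\}$, and
$\one_X$ for the characteristic column vector of a vertex set $X$.

\emph{Inverting} a set $X$ of vertices of a tournament $D$ means replacing each arc $u\to v$ with
$u,v\in X$ by $v\to u$. The \emph{inversion number} $\inv(D)$ is the least $k$ such that some $k$
successive inversions make $D$ transitive.

The parameter was first investigated by Belkhechine, Bouaziz, Boudabbous, and Pouzet \cite{BBBP}, and
later by Bang-Jensen, da Silva, and Havet \cite{BSH} and by Alon, Powierski, Savery, Scott, and Wilmer
\cite{APSSW}. Linear algebra over $\FF_2$ is a standard tool in the area: the pairs reversed by $k$
inversions are recorded by the off-diagonal entries of a symmetric matrix of rank at most $k$. This
viewpoint is found in \cite{APSSW}, in the work of Pouzet, Si Kaddour, and Thatte \cite{PST}, and, for
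undirected graphs, in that of Buchanan, Purcell, and Rombach \cite{BPR}. It led Behague, Johnston,
Morrison, and Ogden \cite{BJMO} to the notion of tournament minimum rank. A separate literature
studies the ranks of nonsymmetric matrices whose off-diagonal pattern is given by a digraph and whose
diagonal is free; see Hogben \cite{Hogben} and Berliner et al.\ \cite{Berliner}.

Let $Q_n$ be the tournament on $[n]$ in which
\[
  i\to j \quad\Longleftrightarrow\quad j=i-1 \ \text{ or }\ j\ge i+2 .
\]
The following formula was conjectured by Belkhechine, Bouaziz, Boudabbous, and Pouzet (see
\cite[Conjecture~1.11]{BSH} and \cite[Conjecture~8.6]{APSSW}) and proved by Mao.

\begin{theorem}[Mao, \cite{Mao}]\label{thm:main}
If $n$ is a positive integer, then
\[
  \inv(Q_n)=\left\lfloor\frac{n-1}{2}\right\rfloor .
\]
\end{theorem}

The difficulty lies in the lower bound. Mao's proof, the only earlier one we know of, assigns a vector
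to each vertex and takes differences of these vectors along the final transitive order. It finds a
pivot for each difference, builds a triangular matrix of inner products from the distinct pivots, and
estimates their number by double counting on an auxiliary path.

Our proof replaces these steps by subadditivity of rank, applied to the nonsymmetric adjacency
matrices of the tournaments themselves. This lets us examine $Q_n$ and the transitive tournament
separately, so that the final order is never compared with the order of the labels.

\section{The upper bound}

For completeness we include the known construction; see \cite{APSSW,Mao}.

\begin{theorem}\label{thm:upper}
If $n$ is a positive integer, then $\inv(Q_n)\le\lfloor(n-1)/2\rfloor$.
\end{theorem}

\begin{proof}
Invert $\{2r,2r+1\}$ for $1\le r\le\lfloor(n-1)/2\rfloor$. The arcs that still go from a larger label to
a smaller one are exactly the arcs $2r\to 2r-1$ with $1\le r\le\lfloor n/2\rfloor$. So the result is
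transitive with order $(2,1,4,3,\ldots)$, where $n$ comes last if it is odd.
\end{proof}

\section{The lower bound}

\subsection{Adjacency matrices with a free diagonal}

We work over $\FF_2$. A matrix $A$ with rows and columns indexed by the vertices of a tournament $D$
\emph{represents} $D$ if, for all distinct vertices $u$ and $v$,
\[
  A_{uv}=1 \quad\Longleftrightarrow\quad u\to v .
\]
The diagonal entries are unrestricted.

\begin{lemma}\label{lem:inversion}
If $A$ represents $D$, then $A+\one_X\one_X^{\mathsf T}$ represents the tournament obtained from $D$ by
inverting $X$.
\end{lemma}

\begin{proof}
Adding $\one_X\one_X^{\mathsf T}$ changes the $(u,v)$-entry if and only if $u,v\in X$.
\end{proof}

\subsection{Two rank estimates and the lower bound}

\begin{lemma}\label{lem:transitive}
Every transitive tournament on $n$ vertices is represented by a matrix of rank at most
$\lfloor n/2\rfloor$.
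\end{lemma}

\begin{proof}
List the rows and columns in the transitive order, so that the entries are $1$ above the diagonal and
$0$ below it, and put $0,1,0,1,\ldots$ on the diagonal. For $1\le r\le\lfloor n/2\rfloor$, rows $2r-1$
and $2r$ are equal, since both have their ones in columns $2r,\ldots,n$. If $n$ is odd, the one
remaining row is zero.
\end{proof}

\begin{lemma}\label{lem:path}
Every matrix $A$ representing $Q_n$ has rank at least $n-1$.
\end{lemma}

\begin{proof}
For $2\le i\le n$ we have $A_{i,i-1}=1$, and $A_{ij}=0$ for $j<i-1$. Thus rows $2,\ldots,n$ have their
first nonzero entries in distinct columns, and so are linearly independent.
\end{proof}

For example, when $n=5$ the matrices in Lemmas \ref{lem:transitive} and \ref{lem:path} are
\[
\begin{pmatrix}
0&1&1&1&1\\
0&1&1&1&1\\
0&0&0&1&1\\
0&0&0&1&1\\
0&0&0&0&0
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
\ast&0&1&1&1\\
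1&\ast&0&1&1\\
0&1&\ast&0&1\\
0&0&1&\ast&0\\
0&0&0&1&\ast
\end{pmatrix},
\]
where each $\ast$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that inverting $X_1,\ldots,X_k$ turns $Q_n$ into a transitive tournament $T$. Then inverting
$X_k,\ldots,X_1$ turns $T$ back into $Q_n$. By Lemma \ref{lem:transitive}, some matrix $B$ of rank at
most $\lfloor n/2\rfloor$ represents $T$. By Lemma \ref{lem:inversion}, the matrix
$B+\sum_{r=1}^k\one_{X_r}\one_{X_r}^{\mathsf T}$ represents $Q_n$. Each of the $k$ added terms has rank at
most one, so Lemma \ref{lem:path} gives
\[
  n-1\le\rk\Bigl(B+\sum_{r=1}^k\one_{X_r}\one_{X_r}^{\mathsf T}\Bigr)
  \le\left\lfloor\frac n2\right\rfloor+k .
\]
Hence $k\ge n-1-\lfloor n/2\rfloor=\lfloor(n-1)/2\rfloor$. Theorem \ref{thm:upper} supplies the matching
upper bound.
\end{proof}

\begin{remark}
No novelty is claimed for the lemmas taken singly. Lemma \ref{lem:inversion} is the usual rank-one
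description of an inversion (compare \cite{BPR,BJMO}). The value $\lfloor n/2\rfloor$ in Lemma
\ref{lem:transitive} matches de Caen's lower bound for the rank of a tournament matrix (see
\cite{deCaen} and \cite[Section~4.1]{FK}), which we do not need. Lemma \ref{lem:path} is the textbook
rank bound for an unreduced Hessenberg matrix. Mao's argument \cite{Mao} also rests on the facts that
consecutive vertices of a transitive order look alike to all other vertices, and that the reversed path
produces a triangular pattern. Our contribution is to express these two facts as independent rank
bounds by freeing the diagonal of the adjacency matrix. The inversions may alter the diagonal chosen in
Lemma \ref{lem:transitive}, but this is harmless, because Lemma \ref{lem:path} holds for every diagonal.
\end{remark}

\end{document}
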